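\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\problem}[1]{\textsf{#1}}
\newcommand{\SAT}{\problem{SAT}}
\newcommand{\EC}{\problem{Edge Coloring}}

\title{If Edge Coloring is Hard under SETH,\\ then Memoization Refutes SETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulikov and Mihajlin showed that a fine-grained reduction proving an
$\alpha^{t^2}$ lower bound for Edge Coloring of $t$-node graphs under SETH
would itself refute SETH. Their proof precomputes a table of all small graphs
with the inclusion--exclusion coloring algorithm, and then tunes a branching
algorithm so that all queries fall into the table. In this note, we give a
two-paragraph proof that has no precomputation and relies on no outside result.
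The point is that the naive recursion for Edge Coloring, once memoized, solves
all $t$-node graphs together within the time bound it has for a single clique.
Memoization also proves the general theorem for self-reducible problems, without
the assumption that the time bound is efficiently computable.
\end{abstract}

\section{Overview of the Results}

Fine-grained complexity explains the absence of fast algorithms by means of
reductions. A reduction $(P,p)\le(Q,q)$ turns a polynomial improvement on the
time bound~$q$ for~$Q$ into a polynomial improvement on the bound~$p$ for~$P$.
The best known source of such reductions is satisfiability of CNF formulas
(\SAT{}), whose hardness is expressed by the Strong Exponential Time Hypothesis
(SETH)~\cite{IP,IPZ}.

The \EC{} problem asks for the least number of matchings into which the edges
of a simple graph can be partitioned. For graphs with $t$~nodes and $m$~edges,
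it can be solved in time $O^*(2^m)$~\cite{BHK} and even
$O^*(2^{m-3t/5})$~\cite{AK}, where $O^*(\cdot)$ hides factors polynomial in the
input length. On dense graphs, both bounds are $2^{\Theta(t^2)}$. Kulikov and
Mihajlin~\cite{KM} proved that SETH cannot account for this. We give a simpler
proof of their theorem.

\begin{restatable}{thm}{edgecoloring}
\label{thm:ec}
Suppose that $(\SAT,2^n)\le(\EC,\alpha^{t^2})$ for a constant $\alpha>1$.
Then there is $\sigma>0$ such that \SAT{} on $n$~variables can be solved in time
$O^*(2^{(1-\sigma)n})$. In particular, SETH is false.
\end{restatable}

They also extended the theorem in two directions. The source may be any problem
that reduces to much smaller instances of itself (Definition~\ref{def:self}).
The target may be any problem solvable in time single-exponential in the
bit-length of its input. We prove this version too, and drop their requirement
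that $p$ be non-decreasing and efficiently computable.

\begin{restatable}{thm}{generalcase}
\label{thm:general}
Let $P$ be efficiently self-reducible for~$p$, and let $Q$ be solvable in time
$O(\beta^\ell)$ on inputs of $\ell$~bits, for a constant $\beta>1$.
If $(P,p(s))\le(Q,\gamma^\ell)$ for a constant $\gamma>1$, then $P$ can be
solved in time $O(p(s)^{1-\sigma})$ for some $\sigma>0$.
\end{restatable}

\subsection{Known Barriers and Known Proofs}

Abboud and Bringmann~\cite[Theorem~3.1]{AB} proved an earlier statement of the
same shape: a reduction showing that SETH forbids shaving logarithmic factors
for Longest Common Subsequence would refute SETH. Other barriers derive circuit
lower bounds from hypothetical SETH-hardness proofs~\cite{CGIMPS,BGKMS}. The
argument of~\cite{KM} is outlined again, for a general target problem, by
Braulov, Chukhin, Kulikov, and Mihajlin~\cite[Lemma~D.1]{BCKM}. That version
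also precomputes a table, and it takes a single-exponential algorithm for the
target as given.

Recent preprints give subexponential algorithms for $k$-\SAT{} for every
fixed~$k$~\cite{OpenAI,Claude,Gaspers}. They yield the last sentence of
Theorem~\ref{thm:ec} unconditionally, by far longer arguments. They are not
known to give an $O^*(2^{(1-\sigma)n})$ algorithm for clauses of unbounded width
(see~\cite{KPSXZ}), which is the conclusion proved here. We do not use them.

\subsection{Simplifications}

We take two observations from~\cite{KM}: the reduction can only afford short
queries, and branching creates many runs of the reduction that can share their
answers. So the reason why the theorem holds is unchanged. What we remove is the
construction that was built around these observations.

\begin{description}
\item[No separate coloring algorithm.]
In~\cite{KM}, all small graphs are enumerated, and each is solved from scratch
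by the algorithm of Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK}. We use
instead that the subproblems of the naive recursion are again small graphs.
The states of the recursion are therefore the table. One count replaces both
the enumeration and the cited theorem.

\item[No table size.]
A table built in advance needs a size threshold. One then has to fit the
branching fraction to this threshold and verify that no query misses the table.
A memo answers every query correctly, so the threshold and the verification
disappear, and a single integer~$c$ is left to choose. For the same reason, the
proof of Theorem~\ref{thm:general} never evaluates or inverts~$p$.
\end{description}

The tools themselves are classical. The recursion is a crude form of Lawler's
recurrence for the chromatic number~\cite{Lawler}, applied to edges, and memo
functions go back to Michie~\cite{Michie}. Remembering the outputs of a reduction
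across the branches of a \SAT{} search is the idea behind the theorems of
Berman~\cite{Berman} and Fortune~\cite{Fortune} on unary and sparse hard sets.

\section{General Setting}

Algorithms are deterministic and run on a random-access machine. Time bounds
$p,q$ take values at least~$1$. The nodes of a $t$-node graph are $1,\dots,t$,
and $\chi'(E)$ denotes the least number of matchings that partition an edge
set~$E$.

\subsection{Fine-grained Reductions}

\begin{definition}
\label{def:fg}
We write $(P,p)\le(Q,q)$ if for every $\varepsilon\in(0,1)$ there are
$\delta\in(0,1)$ and an algorithm that solves~$P$ using an oracle for~$Q$, with
the following property. On an instance of size~$s$, the algorithm takes time
$O(p(s)^{1-\delta})$, and the sizes $s_1,s_2,\dots$ of its queries, which may be
adaptive, satisfy
\begin{equation}
\label{eq:budget}
\sum_i q(s_i)^{1-\varepsilon}=O\bigl(p(s)^{1-\delta}\bigr).
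\end{equation}
We call $\delta$ the \emph{saving} of the algorithm.
\end{definition}

In Theorem~\ref{thm:ec}, the size of a formula is its number of variables, and
the size of a graph is its number of nodes. There we allow $O^*$ in place of~$O$
in both bounds of Definition~\ref{def:fg}. This admits more reductions, and so
only strengthens the theorem.

\subsection{The Hardness Hypothesis}

SETH asserts that there is no $\sigma>0$ such that, for every~$k$, the problem
$k$-\SAT{} on $n$~variables can be solved in time $O^*(2^{(1-\sigma)n})$.
An algorithm with this running time for all CNF formulas thus refutes it.

\subsection{Efficient Self-reducibility}

The next notion is from~\cite{KM}, where it is checked for \SAT{},
$3$-\problem{SUM}, and \problem{APSP}. It is needed only for
Theorem~\ref{thm:general}.

\begin{definition}
\label{def:self}
A problem~$P$ is \emph{efficiently self-reducible for~$p$} if for every
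$a\in(0,1)$ there is a reduction $(P,p)\le(P,p)$ that, on instances of size~$s$,
only makes queries of sizes $s'$ with $p(s')\le p(s)^a$.
\end{definition}

\section{Ruling Out the Reductions by Memoization}

The plan is to branch, run the reduction in every branch, and keep one memo for
all the runs. The cost of filling the memo does not grow with the number of
branches. Hence, with enough branches, it is negligible.

\edgecoloring*

\begin{proof}
Answer \EC{} queries by the recursion
\[
\chi'(\emptyset)=0,\qquad
\chi'(E)=1+\min\{\chi'(E\setminus M)\colon
M\subseteq E\text{ is a nonempty matching}\},
\]
storing every computed value in a balanced search tree that is never
cleared.\footnote{If the oracle has to return an optimal coloring, store a
minimizing~$M$ along with each value.}
If no query has more than $t$~nodes, then all the sets $E$ and~$M$ are subsets of
the same $\binom t2$ pairs, and no $E$ is expanded twice. So all the queries
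together cost at most $4^{\binom t2}\le 2^{t^2}$ steps, plus one lookup per query.
A step or a lookup takes time polynomial in~$t$.

Let $\mathcal A$ be the reduction for $\varepsilon=1/2$, let $\delta$ be its
saving, and fix a positive integer~$c$ with $\alpha^c\ge4$. Adding at most~$c$
dummy variables, assume that the input formula has $n=(c+1)r$ variables. For each
of the $2^{cr}$ assignments to the first $cr$ variables, run $\mathcal A$ on the
resulting formula in $r$~variables, and accept if some run accepts. Let $t$ be
the largest number of nodes in any query of any run. By~\eqref{eq:budget},
$\alpha^{t^2/2}=O^*(2^r)$, and hence
\[
2^{t^2}\le\bigl(\alpha^{t^2/2}\bigr)^c=O^*(2^{cr}).
\]
In particular, factors polynomial in~$t$ are absorbed by~$O^*$. The runs
of~$\mathcal A$ (with their lookups) and the recursion take total time
\[
O^*\bigl(2^{cr}\cdot2^{(1-\delta)r}+2^{cr}\bigr)
=O^*\bigl(2^{(1-\sigma)n}\bigr),
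\qquad\text{where }\sigma=\frac{\delta}{c+1}.\qedhere
\]
\end{proof}

The only property of CNF formulas used above is closure under substituting
constants for variables. The proof therefore applies verbatim to circuits. It
also applies when SETH-hardness is given by a separate reduction from $k$-\SAT{}
for each~$k$, with $\alpha$ and $\delta$ independent of~$k$: then $\sigma$ is
independent of~$k$ as well.

For a general target there is no recursion to memoize, so we memoize the given
algorithm.

\generalcase*

\begin{proof}
Let $\mathcal A$ be the reduction from~$P$ to~$Q$ for $\varepsilon=1/2$, and let
$\delta$ be its saving. Fix a positive integer~$c$ with $\gamma^{c/2}\ge2\beta$.
Let $\mathcal S$ be the self-reduction of~$P$ for $a=1/(2c)$ and
$\varepsilon=\delta$, and let $\delta'$ be its saving. On an instance of
size~$s$, run~$\mathcal S$ and answer its queries by~$\mathcal A$. Answer the
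queries of~$\mathcal A$ by the algorithm for~$Q$, keeping all answers in one
binary trie so that no string is solved twice.

Looking up a string of length~$\ell$ takes time $O(\ell+1)=O(\gamma^{\ell/2})$.
By~\eqref{eq:budget}, a run of~$\mathcal A$ on an instance of size~$s'$ thus
takes time $O(p(s')^{1-\delta})$, lookups included. By~\eqref{eq:budget}
for~$\mathcal S$, all these runs and $\mathcal S$ itself take time
$O(p(s)^{1-\delta'})$.

It remains to pay for the distinct strings. Let the longest one have length~$L$,
and let it be queried by~$\mathcal A$ on an instance of size~$s'$. Then
$\gamma^{L/2}=O(p(s'))=O(p(s)^{1/(2c)})$. There are $2^\ell$ strings of
length~$\ell$, so solving and storing the distinct strings takes time
\[
\sum_{\ell\le L}2^\ell\cdot O(\beta^\ell)
=O\bigl((2\beta)^L\bigr)
=O\bigl(\gamma^{cL/2}\bigr)
=O\bigl(p(s)^{1/2}\bigr).
\]
The theorem follows with $\sigma=\min\{\delta',1/2\}$.
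\end{proof}

\end{document}
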